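\documentclass[pre,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Jitter and spatial correlation of spikes\\
in noisy multilayer networks of exponentially large depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The root-mean-square jitter ($\sigma_{Om}$) and the spatial correlation ($s_{Om}$) of firing times on layer $m$ are studied in a feedforward network with $N$ FitzHugh-Nagumo neurons per layer, subject to white noise of strength $\beta$. A mean-field calculation [H. Hasegawa, cond-mat/0308043] indicated that they converge with depth to a fixed point independent of the input. We derive the exact weak-noise covariance of the firing times for an arbitrary normalized coupling matrix, together with a sum rule that excludes such a fixed point. We then prove that, with all-to-all and local couplings and a stable noiseless spike, the same formula holds in the nonlinear network at finite noise. Its relative error is small uniformly for depths and widths up to $\exp[o(\beta^{-2})]$. Throughout this range $\sigma_{Om}^2$ is of order $\beta^2(1+m/N)$ and $1-s_{Om}$ is of order $N/(N+m)$. Wide networks therefore retain the input correlation, whereas deep networks become almost completely correlated. The stability condition is verified analytically for an example with steep sigmoid couplings.
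\end{abstract}
\maketitle

\section{INTRODUCTION}

Neurons can carry information in their firing times only if those times survive transmission through many noisy stages. The standard model of such transmission is the synfire chain \cite{Abeles,Kumar}. Convergent inputs can reduce the jitter of a neuron \cite{Marsalek,Reed}, and simulations show that a sufficiently strong pulse packet settles to a stable width \cite{Diesmann}, although individual trials fluctuate \cite{Gewaltig}.

Hasegawa \cite{H} asked what becomes of a spatial correlation between input times. He treated layers of FitzHugh-Nagumo (FN) neurons by a dynamical mean-field approximation (DMA) \cite{DMA}, which assumes weak noise. The equations were closed by a nearest-layer approximation (NLA), which discards covariances between nonadjacent layers. He concluded that the root-mean-square (RMS) jitter $\sigma_{Om}$ and the correlation $s_{Om}$ approach a fixed point set by the architecture alone. He also noted that agreement with his simulations deteriorated with depth.

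Other work suggests a different picture. Timing errors in synfire chains are known to accumulate from stage to stage \cite{Hass,Glaze}. The closest study, by Obeid, Zavatone-Veth and Pehlevan \cite{Obeid}, analyzes this for a chain of single integrate-and-fire neurons and treats layers of many neurons by simulation. The growth of spike-train correlations has been studied through pooling arguments \cite{Rosenbaum} and moment closure \cite{Hua}. In coupled oscillators the collective phase diffuses, at a rate proportional to $1/N$ for symmetric networks \cite{Masuda,Bertini}. For noisy waves in continuous media there are rigorous phase expansions \cite{Eichinger} and results on exponentially long time scales \cite{Hamster,MacLaurin}. We borrow from these works the separation of a wandering phase from a stable shape. To our knowledge, none of them gives the firing-time covariance of a nonlinear multilayer with a controlled error.

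The purpose of this paper is to obtain that covariance. The main result is a relative error bound that is uniform in depth and width. It remains valid when the accumulated jitter far exceeds the duration of a spike, where linearization about a fixed trajectory fails.

Section II describes the model and states the results. Their dependence on the parameters is examined in Sec.~III, and Sec.~IV compares them with Ref.~\cite{H}. Proofs are completed in the Appendices.

\section{Multilayers of FN neurons}

\subsection{Model}

Neuron $j$ ($=1$ to $N$) of layer $m$ ($=1$ to $M$) obeys
\begin{align}
\dot x_{mj}&=F(x_{mj})-c\,y_{mj}+I_{mj}+\xi_{mj},\qquad
\dot y_{mj}=b\,x_{mj}-d\,y_{mj},\label{model}\\
I_{1j}(t)&=I_1(t-t_{Ij}),\qquad
I_{mj}=w\sum_iK_{ji}\,G(x_{m-1,i})\quad(m\ge2).
\end{align}
As in Ref.~\cite{H}, $F(x)=0.5x(x-0.1)(1-x)$, $b=0.015$, $c=1$, $d=0.003$ and $G(x)=1/[1+e^{-(x-\theta)/\chi}]$. The $\xi_{mj}$ are independent Gaussian white noises with $\langle\xi_{mj}(t)\xi_{mj}(t')\rangle=\beta^2\delta(t-t')$. The stimulus $I_1$ is bounded and Lipschitz and vanishes for $t\le0$; the alpha function is an example. The input times are centered Gaussian variables with covariance
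\begin{equation}
(\Sigma_I)_{ji}=\sigma_I^2[s_I+(1-s_I)\delta_{ji}],\qquad0\le s_I\le1 .
\end{equation}
Each row of the real matrix $K$ sums to one. The mixture of all-to-all and local couplings in Ref.~\cite{H} is
\begin{equation}
K=pJ+q\mathbb I,\qquad J_{ji}=1/N,\qquad q=1-p.\label{K}
\end{equation}
Intralayer couplings are absent, as in the fixed-point calculations of Ref.~\cite{H}, except in Sec.~III\,D.

The network starts from rest at $t=-T$ and is observed until $t=T$. The firing time $t_{Omj}$ is the first time at which $x_{mj}=\theta$, or $T$ if there is none. Failures and spurious firings are thus included in all averages. For the couplings (\ref{K}), $\sigma_{Om}^2$ denotes the variance of $t_{Omj}$, and $s_{Om}$ the correlation coefficient of two distinct neurons.

\subsection{Response theory}

\subsubsection{Weak-noise limit and a sum rule}

For $\beta=\sigma_I=0$, all neurons of layer $m$ follow one trajectory $(x_m,y_m)$. It is at rest for $t\le0$ and is driven by $I_m=wG(x_{m-1})$ when $m\ge2$. We assume that the spike propagates, meaning that $x_m$ first reaches $\theta$ at a time $t_m>0$, with $\dot x_m(t_m)>0$.

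Let $\Gamma_m(t,s)$ be the $2\times2$ propagator of one neuron linearized about this trajectory, and let $h_m(t,s)$ be its voltage-voltage element. Define
\begin{equation}
(H_mf)(t)=\int_{-\infty}^th_m(t,s)f(s)\,ds,\qquad L_mf=H_m[wG'(x_{m-1})f].
\end{equation}
A small current $f$ added to all neurons of layer $k\le m$ changes $t_m$ by
\begin{equation}
-\frac{(L_m\cdots L_{k+1}H_kf)(t_m)}{\dot x_m(t_m)}\equiv\int^{t_m}Z_{mk}(t)f(t)\,dt .
\end{equation}
We set
\begin{equation}
V_{mk}=\int_{-T}^{t_m}Z_{mk}^2\,dt,\qquad E_k=\int_0^\infty\dot I_k^2\,dt.\label{V}
\end{equation}
These numbers belong to a noiseless chain of single neurons and do not depend on $N$ or $K$.

Differentiating the noiseless equations in time gives $\dot x_k=H_k\dot I_k$ and $\dot x_m=L_m\dot x_{m-1}$. With the Schwarz inequality, this yields
\begin{equation}
\int_0^{t_m}Z_{mk}\dot I_k\,dt=-1,\qquad V_{mk}\ge\frac1{E_k}.\label{sum}
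\end{equation}
The sum rule is the analogue of the normalization of a phase-response curve \cite{Kuramoto}. It holds however far apart the two layers are.

\medskip\noindent{\bf Result 1.} {\it Fix $m$, $N$, $K$, $s_I$, $\sigma_I/\beta$ and $T>t_m$. As $\beta\to0$, the covariance matrix of the firing times on layer $m$ is $\Sigma_m+o(\beta^2)$, where
\begin{equation}
\Sigma_m=K^{m-1}\Sigma_I(K^{m-1})^{\top}+\beta^2\sum_{k=1}^mV_{mk}\,K^{m-k}(K^{m-k})^{\top}.\label{cov}
\end{equation}
For every $K$ with unit row sums, including those with inhibitory entries,
\begin{equation}
(\Sigma_m)_{jj}\ge\sigma_I^2\left[s_I+\frac{1-s_I}N\right]+\frac{\beta^2}N\sum_{k=1}^m\frac1{E_k}.\label{lower}
\end{equation}}

Equation (\ref{cov}) is derived in Appendix A. Each row of $K^l$ sums to one and so has squared length at least $1/N$. Together with Eq.~(\ref{sum}), this gives Eq.~(\ref{lower}).

No stability assumption is involved. The first term of Eq.~(\ref{lower}) excludes a finite limit independent of the input. The second term diverges linearly with $m$ whenever the $E_k$ are bounded, as they are for a spike of bounded size, slope and duration.

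For the couplings (\ref{K}) we have $K^l=q^l\mathbb I+(1-q^l)J$. The diagonal elements of $\Sigma_m$ are then $P_m+Q_m$ and the others are $Q_m$, with private and shared parts
\begin{align}
P_m&=\sigma_I^2(1-s_I)q^{2(m-1)}+\beta^2\sum_{k=1}^mV_{mk}\,q^{2(m-k)},\label{P}\\
Q_m&=\sigma_I^2s_I+\frac{\sigma_I^2(1-s_I)}N\left[1-q^{2(m-1)}\right]
+\frac{\beta^2}N\sum_{k=1}^mV_{mk}\left[1-q^{2(m-k)}\right].\label{Q}
\end{align}
Here $q^0=1$ even when $q=0$.

\subsubsection{Finite noise and large depth}

Result 1 takes $\beta\to0$ at fixed depth. It leaves open whether nonlinear effects stop the growth at any given $\beta>0$. To address this, we call the noiseless spike {\it stable} if the following conditions hold for all $m$, with constants $C_0,\nu,v>0$ and $0<\lambda<1$. The symbol $\|\cdot\|$ denotes the supremum over time.

(S1) Each neuron relaxes: $\|x_m\|,\|y_m\|,E_m\le C_0$, and $|\Gamma_m(t,s)|\le C_0e^{-2\nu(t-s)}$ for $t\ge s$.

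(S2) The threshold is crossed cleanly: $t_m\le C_0m$, and $x_m(t)\le\theta-v\min(t_m-t,1)$ for $t\le t_m$.

(S3) Perturbations decay to a time shift: for each $k$ and each bounded continuous $f$, there is a number $\alpha$ such that
\begin{equation}
\|L_m\cdots L_{k+1}f+\alpha\dot x_m\|\le C_0\lambda^{m-k}\|f\|\qquad(m\ge k).
\end{equation}

These conditions concern only the noiseless chain of single neurons. When they are assumed, we take the lower limit of $V_{mk}$ in Eq.~(\ref{V}) to be $-\infty$. Our main result is proved in Appendix B.

\medskip\noindent{\bf Result 2.} {\it Let the spike be stable, let $K$ be given by Eq.~(\ref{K}) with $0<p\le1$, and fix $a>0$. There are constants $C,\eta_0>0$, depending only on the noiseless chain, $p$ and $a$, with the following property. Suppose that $N\ge2$, $0<\beta\le1/2$, $\sigma_I\le a\beta$, $T\ge C[M+\ln(1/\beta)]$ and
\begin{equation}
\eta\equiv\left[\beta^2\ln(NT/\beta)\right]^{1/4}\le\eta_0 .
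\end{equation}
Then the nonlinear network satisfies, for every $m\le M$,
\begin{equation}
\left|\frac{\sigma_{Om}^2}{P_m+Q_m}-1\right|\le C\eta,\qquad
\left|\frac{\sigma_{Om}^2(1-s_{Om})}{P_m}-1\right|\le C\eta.\label{main}
\end{equation}
Moreover $C^{-1}\le V_{mk}\le C$, and hence
\begin{equation}
\sigma_{Om}^2\asymp\beta^2\left(1+\frac mN\right),\qquad1-s_{Om}\asymp\frac N{N+m},\label{order}
\end{equation}
where $\asymp$ means equality up to factors bounded above and below.}
\medskip

The condition on $T$ lets the background become stationary before the stimulus and lets the spike reach the last layer. Both $M$ and $N$ may be as large as $\exp({\rm const}/\beta^2)$, and the relative error vanishes as $\beta\to0$ if $\ln(NT)=o(\beta^{-2})$.

Suppose in addition that the spike approaches a fixed waveform, so that $x_m(t_m+\cdot)$ converges uniformly and $t_{m+1}-t_m$ converges. Then the limits $V^{(l)}=\lim_kV_{k+l,k}$ and $D=\lim_lV^{(l)}>0$ exist (Appendix B\,1). With $B=\sum_{l\ge0}V^{(l)}q^{2l}$, Eqs.~(\ref{P}), (\ref{Q}) and (\ref{main}) give
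\begin{align}
\sigma_{Om}^2&\simeq\sigma_I^2s_I+\beta^2\left(B+\frac{Dm}N\right),\label{sig}\\
\frac1{1-s_{Om}}&\simeq1+\frac{\sigma_I^2s_I}{\beta^2B}+\frac{Dm}{BN}.\label{s}
\end{align}
The relative error is $O(\eta)$ plus a term that vanishes as $m\to\infty$, uniformly in $N$.

The stability conditions are verified for an example in Appendix C.

\medskip\noindent{\bf Result 3.} {\it Let $\theta=0.5$ and $w=0.2$. For every sufficiently small $\chi>0$, there is a trapezoidal stimulus for which {\rm(S1)--(S3)} hold.}

\section{Dependence on the parameters}

\subsection{Effects of $s_I$}

The shared input variance $\sigma_I^2s_I$ enters Eq.~(\ref{Q}) with coefficient one at every depth. For $1\ll m\ll N$, Eq.~(\ref{s}) has the plateau
\begin{equation}
s_{Om}\approx\frac{\sigma_I^2s_I}{\sigma_I^2s_I+\beta^2B}.
\end{equation}
A wide network thus has a continuous family of plateaus, labeled by the input. A nonzero correlation is amplified if $s_I<1-\beta^2B/\sigma_I^2$, and is reduced above this value.

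\subsection{Effects of $\beta$ and $N$}

Equation (\ref{order}) shows that the crossover to strong correlation occurs at a depth of order $N$. For $\sigma_I=0$ the ratio $Q_m/P_m$ does not contain $\beta$, because the same noise produces the private and the shared jitter. To leading order, raising the noise then does not lower the correlation. Within the range of Result 2, the values 0.1--0.3 discussed in Ref.~\cite{H} require $m/N$ to remain bounded.

\subsection{Effects of $p$ and of other couplings}

The constant $B$ decreases with $p$, while $D$ is independent of it. Local couplings therefore postpone the crossover without removing it. Among all $K$ with unit row sums, $K=J$ minimizes every diagonal element of Eq.~(\ref{cov}), because the rows of its positive powers attain the minimum length.

Bounded jitter is possible in infinitely wide layers. Let each layer be the lattice $\mathbb Z^n$. Let $K$ be nonnegative, translation invariant and of finite range, with the inputs to a neuron not confined to a hyperplane. Each neuron has finitely many ancestors, so Eq.~(\ref{cov}) still applies. The squared length of a row of $K^l$ is the probability that two independent walks with kernel $K$, started together, coincide at step $l$. This is of order $l^{-n/2}$ \cite{Spitzer}. For a stable spike, the noise term in $(\Sigma_m)_{jj}$ is therefore of order
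\begin{equation}
\beta^2\sqrt m\quad(n=1),\qquad\beta^2\ln m\quad(n=2),\qquad\beta^2\quad(n\ge3).
\end{equation}
These are the growth laws of Hammersley's linear harness process \cite{Hammersley}. We claim them only when $\beta\to0$ is taken first.

\subsection{Effects of intralayer couplings}

Add the current $[w_1/(N-1)]\sum_{i\ne j}G(x_{mi})$ to Eq.~(\ref{model}), with $K$ given by Eq.~(\ref{K}). The layer average of the linearized equations is the linearized chain of single neurons with $F$ replaced by $F+w_1G$, and $\beta^2$ by $\beta^2/N$. The sum rule holds for this chain. Since the variance of the layer-averaged firing time cannot exceed $\sigma_{Om}^2$, the weak-noise bound (\ref{lower}) holds for every $w_1$ that permits propagation.

\section{Conclusions and Discussions}

The sum rule shows what is lost in the NLA. A common delay $\delta t$ of the inputs changes every voltage by $-\delta t\,\dot x_m$. The equal-time covariance of layers $k$ and $m$ therefore contains $\sigma_I^2s_I\dot x_k\dot x_m$. Its value for $k=m-2$ drives the covariance of layers $m-1$ and $m$. The NLA deletes this driving term, so a rigid time shift no longer solves the truncated equations.

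The quantity that does settle is $P_m$, which measures the spread of firing times within one trial. This agrees with the stable packet width of Ref.~\cite{Diesmann}. The across-trial variance $\sigma_{Om}^2$ also contains the wandering of the whole packet.

The numbers published in Ref.~\cite{H} allow a consistency check. For $p=1$ and $m\ge2$, Eq.~(\ref{P}) gives $P_m=\beta^2V_{mm}$, independent of the input and of $N$. For three different inputs at $\beta=0.01$, $N=100$ and $m=40$, the DMA gave $(\sigma_{Om},s_{Om})=(0.58,0.45)$, $(0.49,0.22)$ and $(0.48,0.21)$. The corresponding values of $\sigma_{Om}^2(1-s_{Om})$ are 0.185, 0.187 and 0.182.

Now take $P_m=0.185$, $N=10$ and $\sigma_I=1$. By Eq.~(\ref{Q}), changing $s_I$ from 0 to 1 raises $s_{Om}/(1-s_{Om})$ by $0.9/0.185$. The direct simulation of Ref.~\cite{H} gave $s_{O\,20}=0.71$ for $s_I=0$, from which we predict 0.88 for $s_I=1$. The simulated value was 0.87, whereas the DMA gave 0.71.

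Two limitations should be noted. We have not verified (S1)--(S3) at the values $\chi=w=0.1$ used in those simulations. We have also not evaluated the constants in Result 2, so the comparison at $\beta=0.01$ is not covered by a numerical error bound. Result 1 requires only that the noiseless spike propagate.

In summary, we have shown that

\noindent(a) in the weak-noise limit, shared input jitter is transmitted without loss, and no normalized coupling matrix of finite size prevents the noise from accumulating, and

\noindent(b) for a stable spike, Eqs.~(\ref{P}) and (\ref{Q}) describe the nonlinear multilayer over exponentially many layers, with a crossover at $m\sim N$ from memory of the input to almost complete correlation.

\appendix

\section{Derivation of Eq.~(\ref{cov})}

Write the noises and input times as $\beta$ times fixed random quantities. Let $\Xi$ be the largest modulus of the rescaled input times and of the rescaled integrated noises on $[-T,T]$. All moments of $\Xi$ are finite.

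Subtracting the integrated noise from $x_{mj}$ turns Eq.~(\ref{model}) into an ordinary differential equation. When $\beta\Xi$ is below some $\varepsilon>0$, Gronwall's inequality gives $|x_{mj}-x_m|\le C\beta\Xi$. It also gives $x_{mj}=x_m+f_{mj}+o(\beta)$ uniformly in time for each realization, where the vectors $f_m$ satisfy
\begin{equation}
f_1=H_1(\xi_1-t_I\dot I_1),\qquad f_m=KL_mf_{m-1}+H_m\xi_m .
\end{equation}
The crossing is transversal and $f_{mj}$ is continuous, so the firing time changes by $-f_{mj}(t_m)/\dot x_m(t_m)+o(\beta)$. The matrix $K$ acts on the neuron index and therefore commutes with $L_m$ and $H_m$. Using Eq.~(\ref{sum}), we obtain
\begin{equation}
t_{Omj}-t_m=(K^{m-1}t_I)_j+\sum_{k=1}^m\sum_i(K^{m-k})_{ji}\int Z_{mk}\,\xi_{ki}\,dt+o(\beta).\label{lin}
\end{equation}
The quantity $|t_{Omj}-t_m|/\beta$ is at most $C\Xi$ if $\beta\Xi\le\varepsilon$, and at most $2T\Xi/\varepsilon$ otherwise. By dominated convergence, Eq.~(\ref{lin}) holds in mean square. The Gaussian terms in it have the covariance (\ref{cov}).

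\section{Derivation of Eq.~(\ref{main})}

We first treat bounded noises on the whole time axis, in a frame that follows the spike. We bound the variance of the nonlinear corrections by the Gaussian Poincar\'e inequality, and then return to the original network.

Constants $C$ are independent of $m$, $M$, $N$, $T$ and $\beta$. We may assume $2\nu<1$. Put $(S_\tau f)(t)=f(t-\tau)$ and
\begin{equation}
\kappa=C_1\beta\,[\ln(NT/\beta)]^{1/2}=C_1\eta^2 .
\end{equation}
Here $C_1$ is a large constant depending only on $a$. We then choose $\eta_0$ to make $\kappa$ as small as needed.

\subsection{The map from one layer to the next}

Let $(Rf)(t)=\int_{-\infty}^te^{s-t}f(s)\,ds$ and $U_m=RI_m$. If $u$ is the total input of a neuron, including noise, filtered by $R$, then $X=x-u$ obeys
\begin{equation}
\dot X=F(X+u)-cy+u,\qquad\dot y=b(X+u)-dy.\label{X}
\end{equation}
By (S1) and the contraction principle, Eq.~(\ref{X}) has a unique solution near the noiseless one for every continuous $u$ with $\|u-U_m\|$ below a fixed radius. The map from $u$ to $(X,y)$, with values in the $C^1$ norm, has first and second derivatives bounded uniformly in $m$.

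The same holds near each shift $S_\tau U_m$. Two solutions with the same input that stay near rest as $t\to-\infty$ coincide, because the rest state is exponentially stable. The voltage $\mathcal X(u)=X+u$ is therefore single valued and causal, and it commutes with shifts. The filtered output
\begin{equation}
\Phi(u)=R[wG(\mathcal X(u))]
\end{equation}
also has bounded first and second derivatives as a map into $C^1$, and $\Phi(U_m)=U_{m+1}$.

Define
\begin{equation}
A_m=\Phi'(U_m),\qquad e_m=-\dot U_m,\qquad
\psi_m(g)=-\frac{[\mathcal X'(U_m)g](t_m)}{\dot x_m(t_m)} .
\end{equation}
The functions $e_m=U_m-I_m$ and $\dot x_m$ are uniformly bounded and Lipschitz. Shift symmetry gives $A_me_m=e_{m+1}$ and $\psi_m(e_m)=1$. Write $A_{m:k}=A_{m-1}\cdots A_k$. For $m>k$,
\[
A_{m:k}\,g=R[wG'(x_{m-1})L_{m-1}\cdots L_{k+1}\mathcal X'(U_k)g].
\]
Since $\|\dot x_m\|\ge v$, the number $\alpha$ in (S3) is unique, linear in $f$, and bounded by $C\|f\|$. Hence there are uniformly bounded linear functionals $\ell_k$ with
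\begin{equation}
\|A_{m:k}-e_m\ell_k\|\le C\lambda^{m-k}.\label{gap}
\end{equation}
Put $\mu_{mk}=\psi_mA_{m:k}$. Then $\mu_{mk}=\ell_k+O(\lambda^{m-k})$, which implies $\ell_k(e_k)=1$ and $\ell_{k+1}A_k=\ell_k$.

Each $\mu_{mk}$ consists of an integrable kernel and possibly a point mass. Its total variation is at most $C$, and $\mu_{mk}(Rf)=\int Z_{mk}f\,dt$. Thus $Z_{mk}$ is the convolution of $\mu_{mk}$ with a one-sided exponential. With Eq.~(\ref{sum}), this gives
\begin{equation}
C_0^{-1}\le V_{mk}\le C,\qquad V_{mk}=D_k+O(\lambda^{m-k})\label{Vb}
\end{equation}
for some numbers $D_k$. If the waveform converges, (S1) and dominated convergence show that $V^{(l)}$ exists. Then $\limsup_k|D_k-V^{(l)}|\le C\lambda^l$, so $D_k$ and $V^{(l)}$ have a common limit $D$. This supplies the limits used in Eqs.~(\ref{sig}) and (\ref{s}).

\subsection{The moving frame}

Take input times $|\epsilon_j|\le\kappa$ and continuous filtered noises with $\|z_{mj}\|\le2\kappa$. The vectors of filtered synaptic inputs satisfy
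\[
u_{1j}=S_{\epsilon_j}U_1,\qquad u_{m+1}=K\Phi(u_m+z_m),
\]
where $\Phi$ acts on each component. Write
\begin{equation}
u_m=S_{\tau_m}(U_m+r_m),\qquad\zeta_m=S_{-\tau_m}z_m,\qquad g_m=r_m+\zeta_m ,
\end{equation}
with one scalar shift $\tau_m$ per layer and $\tau_1=0$. An overbar denotes the average over $j$. We choose the shifts by the recursion
\begin{align}
\rho_m&=K[\Phi(U_m+g_m)-U_{m+1}],\qquad\delta_m=\tau_{m+1}-\tau_m=\ell_{m+1}(\bar\rho_m),\nonumber\\
r_{m+1}&=S_{-\delta_m}(U_{m+1}+\rho_m)-U_{m+1}.\label{rec}
\end{align}
Thus $r_m$ and $\tau_m$ are functions of $\epsilon,\zeta_1,\dots,\zeta_{m-1}$. We use two norms,
\[
|g|_\infty=\max_j\|g_j\|,\qquad|g|_2=\Bigl(N^{-1}\sum_j\|g_j\|^2\Bigr)^{1/2}.
\]
Both $K$ and $J$ have norm one in each. An estimate written with $|\cdot|$ holds for both norms.

Separating the linear terms in Eq.~(\ref{rec}) gives
\begin{equation}
\delta_m=\ell_m(\bar g_m)+n_m(g_m),\qquad r_{m+1}=\mathcal B_mg_m+\tilde n_m(g_m),\label{split}
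\end{equation}
where $\mathcal B_mg=KA_mg-e_{m+1}\ell_m(\bar g)$. The identities for $e_k$ and $\ell_k$ imply, for $m>k$,
\begin{equation}
\mathcal B_{m-1}\cdots\mathcal B_k=q^{m-k}(\mathbb I-J)A_{m:k}+J(A_{m:k}-e_m\ell_k).
\end{equation}
By Eq.~(\ref{gap}), this product has norm at most $C\lambda_1^{m-k}$, with $\lambda_1=\max(q,\lambda)<1$.

The remainders $n_m$ and $\tilde n_m$ vanish at zero and have Lipschitz constants at most $C\varepsilon$ on $|g|_\infty\le\varepsilon$, in either norm. To see this, note that they are built from three terms:
\[
\rho_m-KA_mg_m,\qquad S_{-\delta_m}U_{m+1}-U_{m+1}+\delta_me_{m+1},\qquad(S_{-\delta_m}-1)\rho_m .
\]
The first is controlled by the bound on $\Phi''$, and the second by the Lipschitz continuity of $e_{m+1}$. For the third, each component satisfies
\[
\|(S_{-\delta}-1)\rho-(S_{-\delta'}-1)\rho'\|\le|\delta|\,\|\rho-\rho'\|_{C^1}+|\delta-\delta'|\,\|\rho'\|_{C^1}.
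\]
Similarly, $r_{1j}-\epsilon_je_1$ has Lipschitz constant $C\kappa$ in $\epsilon_j$.

If $|g_k|_\infty\le C'\kappa$ for $k<m$, iterating Eq.~(\ref{split}) gives $|g_m|_\infty\le C\kappa+C(C'\kappa)^2$. Taking $C'=2C$ closes the induction for small $\kappa$. The recursion is therefore defined at all depths, and Eq.~(\ref{rec}) yields
\begin{equation}
\|r_{mj}\|_{C^1}\le C\kappa,\qquad|\tau_m|\le C\kappa m.\label{apriori}
\end{equation}

Let $r^L,\tau^L$ solve Eq.~(\ref{split}) without remainders, with the same $\zeta$ and with $r^L_1=\epsilon e_1$, $\tau_1^L=0$. Put $r^R=r-r^L$ and $\tau^R=\tau-\tau^L$. Let $\Delta$ denote the difference between two sets of data $(\epsilon,\zeta)$. Fix $\lambda_2\in(\lambda_1,1)$ and define
\[
\mathcal D_m=\lambda_2^m|\Delta\epsilon|+\sum_{k=1}^m\lambda_2^{m-k}|\Delta\zeta_k| .
\]
We have $|\Delta r_m^L|\le C\mathcal D_m$ and
\[
|\Delta r^R_m|\le C\kappa\Bigl[\lambda_1^m|\Delta\epsilon|+\sum_{k<m}\lambda_1^{m-k}|\Delta g_k|\Bigr].
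\]
Since $\sum_{k<m}\lambda_1^{m-k}\mathcal D_k\le C\mathcal D_m$, another induction gives
\begin{equation}
|\Delta g_m|\le C\mathcal D_m,\qquad|\Delta r^R_m|\le C\kappa\mathcal D_m.\label{lipr}
\end{equation}
Finally, $\tau_m^R=\sum_{k<m}[\ell_k(\bar r_k^R)+n_k(g_k)]$, so
\begin{equation}
|\Delta\tau_m^R|\le C\kappa\Bigl[|\Delta\epsilon|_2+\sum_{k<m}|\Delta\zeta_k|_2\Bigr].\label{liptau}
\end{equation}

\subsection{Threshold crossings}

A first-passage time is not a Lipschitz function of a rough path, so we introduce a substitute for it. In the moving frame the voltage of neuron $(m,j)$ is $Y+\zeta_{mj}$, where
\[
Y=\mathcal X(U_m+g_{mj})-\zeta_{mj}.
\]
Equations (\ref{X}) and (\ref{apriori}) give $\|Y-x_m\|_{C^1}\le C\kappa$. Hence
\begin{equation}
Y(\hat t_{mj})+\zeta_{mj}(t_m)=\theta\label{that}
\end{equation}
has a unique solution $\hat t_{mj}$ within $C\kappa$ of $t_m$.

Write $Y=x_m+Y^L+Y^R$, with $Y^L=\mathcal X'(U_m)(r^L_{mj}+\zeta_{mj})-\zeta_{mj}$. In this subsection $\mathcal D_m$ is taken in the maximum norm. The term $\zeta_{mj}$ cancels in $Y^L$, leaving $r^L_{mj}$ plus the linear response of $X$. Therefore $\Delta Y^L$ has Lipschitz constant at most $C\mathcal D_m$ in time. Also $\|\Delta Y^R\|\le C\kappa\mathcal D_m$ by Eq.~(\ref{lipr}). Subtracting Eq.~(\ref{that}) for two sets of data gives
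\[
\Delta\hat t_{mj}=\psi_m(\Delta r^L_{mj}+\Delta\zeta_{mj})+O(\kappa\mathcal D_m).
\]

The vector $W_m=\tau_m^Le_m+r^L_m$ satisfies $W_{m+1}=KA_m(W_m+\zeta_m)$. Solving this recursion and using $\psi_m(e_m)=1$, we find
\begin{equation}
\tau_m+\hat t_{mj}=t_m+\Lambda_{mj}(\epsilon,\zeta)+\tau^R_m+\omega_{mj},\qquad|\Delta\omega_{mj}|\le C\kappa\mathcal D_m,\label{dec}
\end{equation}
where
\begin{equation}
\Lambda_{mj}(\epsilon,\zeta)=(K^{m-1}\epsilon)_j+\sum_{k=1}^m\sum_i(K^{m-k})_{ji}\,\mu_{mk}(\zeta_{ki}).
\end{equation}

\subsection{Variances of the corrections}

Extend the white noises to the whole axis. Let $z_{mj}$ be the Ornstein-Uhlenbeck process $R\xi_{mj}$ clipped pointwise to $[-\kappa,\kappa]$. Let $\epsilon_j$ be $t_{Ij}$ clipped in the same way.

The shift $\tau_m$ depends only on the input and on earlier layers. Conditional on these, $\tilde\xi_m=S_{-\tau_m}\xi_m$ has the same law as $\xi_m$. Thus the $\tilde\xi_{mj}$ are independent white noises, independent of $t_I$, and $\zeta_{mj}$ is the clipped version of $R\tilde\xi_{mj}$. We regard everything as a function of $(t_I,\tilde\xi)$.

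We use the Gaussian Poincar\'e inequality in the following form \cite{Bogachev}. Consider a bounded measurable function of standard normal variables and unit white noises. Suppose it changes by at most $\mathcal L$ times the length of any square-integrable translation of these variables. Then its variance is at most $\mathcal L^2$.

A translation $\varphi_{kj}$ of a unit noise changes $\zeta_{kj}$ by at most $\beta\|\varphi_{kj}\|_{L^2}$ in the supremum norm. Per unit length of the whole translation, we therefore have
\[
|\Delta\epsilon|_\infty\le\sigma_I,\qquad\sum_{k\le m}|\Delta\zeta_k|_2\le\beta\sqrt{m/N},\qquad\mathcal D_m\le C\beta .
\]
Equations (\ref{liptau}) and (\ref{dec}) then give
\begin{equation}
{\rm Var}\,\tau^R_m\le C\kappa^2\beta^2(1+m/N),\qquad{\rm Var}\,\omega_{mj}\le C\kappa^2\beta^2.\label{var}
\end{equation}
The mean of $\tau_m^R$ may be large, since noise changes the propagation speed. It does not affect the covariances.

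Let $\Lambda^0_{mj}=\Lambda_{mj}(t_I,R\tilde\xi)$, which is Gaussian with covariance $\Sigma_m$. The clipping errors are centered. For large $C_1$, their RMS value at any one time is at most $C\beta^2$, and they are independent for different noises. Also $\sum_{k,i}(K^{m-k})_{ji}^2\le C(1+m/N)$. The bound on the total variation of $\mu_{mk}$ thus gives
\begin{equation}
\langle(\Lambda_{mj}-\Lambda^0_{mj})^2\rangle\le C\beta^4(1+m/N).\label{clip}
\end{equation}
For the difference between two neurons the factor $1+m/N$ is absent, because two rows of $K^l$ differ by a vector of length $\sqrt2\,q^l$.

\subsection{Return to the original network}

Let $\mathcal G$ be the event that no input time is clipped and no $R\xi_{mj}$ is clipped on $[-T,T]$. The Gaussian tail bound for the supremum on each unit interval gives, for large $C_1$,
\begin{equation}
{\rm Prob}(\mathcal G^c)\le CNMT\,e^{-\kappa^2/(C\beta^2)}\le\beta^4/T^2 .\label{bad}
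\end{equation}
On $\mathcal G$, the original network coincides on $[-T,T]$ with the solution driven by
\[
z^\circ(t)=z(t)-z(-T)e^{-(t+T)}\quad(t>-T),\qquad z^\circ(t)=0\quad(t\le-T).
\]
Denote its voltages by $x^\circ$, and those driven by $z$ by $x^z$.

All convex combinations of $z$ and $z^\circ$ are bounded by $2\kappa$, so Eq.~(\ref{apriori}) applies to each of them. By Gronwall's inequality, the corresponding single-neuron propagators decay at a rate of at least $2\nu-C\kappa\ge3\nu/2$. In the weighted norm $\sup_te^{\nu(t+T)}|f(t)|$, the difference $z-z^\circ$ is at most $\kappa$. Differentiating Eq.~(\ref{X}) along the convex combination shows that each layer increases this norm by at most a constant factor. Hence
\begin{equation}
|x^\circ_{mj}(t)-x^z_{mj}(t)|\le C^m\kappa\,e^{-\nu(t+T)}\le\beta^2\qquad(t\ge-M-1),
\end{equation}
where the last step uses the assumed lower bound on $T$.

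By (S2) and Eq.~(\ref{apriori}), $x^\circ_{mj}$ has no crossing before $-M-1$. Its first crossing therefore lies within $C\kappa$ of $\tau_m+t_m$, inside the observation window. Comparing the crossing condition with Eq.~(\ref{that}), we obtain on $\mathcal G$
\[
|t_{Omj}-\tau_m-\hat t_{mj}|\le C\beta^2+C\sup_{|t-t_m|\le C\kappa}|\zeta_{mj}(t)-\zeta_{mj}(t_m)| .
\]
Clipping does not increase increments. By Doob's inequality, the supremum therefore has mean square at most $C\beta^2\kappa$. Off $\mathcal G$ the left side is at most $2T$, and Eq.~(\ref{bad}) applies.

Combining this with Eqs.~(\ref{dec}), (\ref{var}) and (\ref{clip}) gives
\begin{align}
{\rm Var}(t_{Omj}-\Lambda^0_{mj})&\le C\kappa\beta^2(1+m/N),\\
{\rm Var}\bigl[(t_{Omj}-t_{Omi})-(\Lambda^0_{mj}-\Lambda^0_{mi})\bigr]&\le C\kappa\beta^2 .
\end{align}
In the second line the common term $\tau^R_m$ has canceled. By Eq.~(\ref{Vb}), for $i\ne j$,
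\[
{\rm Var}\,\Lambda^0_{mj}=P_m+Q_m\asymp\beta^2(1+m/N),\qquad{\rm Var}(\Lambda^0_{mj}-\Lambda^0_{mi})=2P_m\asymp\beta^2 .
\]
Also ${\rm Var}(t_{Omj}-t_{Omi})=2\sigma_{Om}^2(1-s_{Om})$. The triangle inequality for standard deviations now gives relative errors of order $\sqrt\kappa=O(\eta)$. This proves Eqs.~(\ref{main}) and (\ref{order}).

\section{Derivation of Result 3}

For $\chi\to0$ a neuron receives and emits rectangular currents. We first find a width that reproduces itself stably, and then restore the smooth sigmoid. Here $w=0.2$ and $\theta=0.5$.

\subsection{A self-reproducing width}

Apply the constant current $w$ from $t=0$ to a neuron at the origin. On an interval of $x\ge0$ where $F\ge-f_0$, put $g=w-f_0-y$. Then $\dot x\ge g$, and while $g>0$,
\[
\frac d{dt}(g^2+bx^2)\ge2g\,d\,y\ge0,\qquad\text{so that}\qquad\dot x\ge[(w-f_0)^2-bx^2]^{1/2}.
\]
Taking $f_0=0.002$ on $[0,0.5]$ shows that the threshold is reached at a time $t_u<2.66$. Taking $f_0=0.055$ on $[0,1.1]$ shows that $x$ rises beyond 1.1. It cannot reach 1.3, where $F+w<0$.

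For $x\ge\theta$ we have $F+w\le0.27$. There is thus no equilibrium in this region, and $\ddot x=-\dot y<0$ at every zero of $\dot x$. Consequently $x$ has one maximum $x_p\in(1.1,1.3)$, at a time $t_p$, and then decreases to $\theta$ at a finite time $t_e$. During the descent, $-dy/dx\le0.195$ wherever $y\ge0.37$. Hence $y<0.53$, and so $\dot y>0$, until $t_e$.

Now switch the current off at a time $\Omega\in[t_p,t_e)$. Afterwards $\dot x$ stays negative as long as $x>0$, because a zero would have $y=F(x)<5x$ and hence $\ddot x<0$. The neuron therefore crosses $\theta$ downward after a delay $t_d(\Omega)$, which is smooth and tends to zero as $\Omega\to t_e$.

For $\Omega=t_p$, the speed at a time $t$ after switching is at most $w+bx_pt$, because $F\ge F(x_p)$ on $[\theta,x_p]$. The distance covered in time 2.66 is at most $0.532+0.0531x_p$, which is less than $x_p-\theta$. Thus $t_d(t_p)>t_u$, and some $\Omega_*\in(t_p,t_e)$ satisfies $t_d(\Omega_*)=t_u$. It is a fixed point of the width map
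\[
\phi(\Omega)=\Omega+t_d(\Omega)-t_u .
\]

Let $x_*$ be the corresponding response, $h$ its impulse response, and $t_*=\Omega_*+t_u$. Then
\begin{equation}
\dot x_*(t_*)=w[h(t_*,0)-h(t_*,\Omega_*)],\qquad
\phi'_*\equiv\phi'(\Omega_*)=\frac{w\,h(t_*,\Omega_*)}{|\dot x_*(t_*)|}.\label{slope}
\end{equation}
For a solution $(\delta x,\delta y)$ of the linearized neuron, the ratio $\varrho=\delta y/\delta x$ obeys $\dot\varrho=b-(F'+d)\varrho+\varrho^2$. Since $F'\ge-1.155$ on $[0,1.3]$,
\[
\dot\varrho\le(\varrho+0.015)(\varrho+1.155)\qquad(\varrho\ge0).
\]
The component $\delta x$ can vanish only when $\varrho\to+\infty$. Starting from $\varrho\le0$, this takes at least $(\ln77)/1.14>3.8>t_u$.

At time $\Omega_*$, the impulse applied at $\Omega_*$ has the state $(1,0)$. The impulse applied at zero has the state $(\dot x_*,\dot y_*)/w$, evaluated just before switching, with signs $(-,+)$. Both have $\varrho\le0$. Therefore $h(t_*,\Omega_*)>0>h(t_*,0)$, and Eq.~(\ref{slope}) gives
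\begin{equation}
0<\phi'_*<1.\label{contr}
\end{equation}

\subsection{Return to rest}

After $t_*$ the orbit either tends to the origin with $x$ decreasing, or enters $x<0$ with $y>0$. In the latter case put $s=-x$. On the line $y=0.2(s-0.11)$, with $s\ge0.11$,
\[
\frac d{dt}[y-0.2(s-0.11)]=0.1s^3+0.11s^2-0.0456s+0.004466 .
\]
This is at least $0.121s^2-0.0456s+0.004466$, which is positive because its discriminant is negative. Hence, if $y$ reaches zero, it does so with $-0.11\le x<0$. If it never does, $x$ remains negative and $x^2+y^2/b$ decays exponentially.

In the remaining case write $x=r\cos\vartheta$, $y=\sqrt b\,r\sin\vartheta$ and $F=-\mu x$. Then
\[
\dot r/r=-\mu\cos^2\vartheta-d\sin^2\vartheta,\qquad\dot\vartheta=\sqrt b+(\mu-d)\sin\vartheta\cos\vartheta .
\]
For $r\le0.11$ we have $-0.005\le\mu\le0.117$ and $0.06\le\dot\vartheta\le0.18$. Moreover $\mu\ge0.05$ where $x\le0$. Each quarter turn in $x\le0$ lowers $\ln r$ by more than 0.21, and each half turn in $x>0$ raises it by less than 0.14. The orbit begins with such a quarter turn, so it stays in $r\le0.11$ and decays exponentially.

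Thus $x_*$ crosses the threshold exactly twice. Its propagator decays exponentially, because the orbit tends to the stable origin at both ends.

\subsection{The smooth sigmoid}

Let $I_1$ rise linearly from 0 to $w$ on $[0,\chi]$, remain constant until $\Omega_*$, and fall linearly to zero on $[\Omega_*,\Omega_*+\chi]$. Choose fixed small disjoint windows around the four distinct times $0$, $t_u$, $\Omega_*$ and $t_*$. Constants below are independent of $\chi$ unless stated otherwise.

Suppose that $x_m$ is uniformly close to a shift of $x_*$, and close to it in slope in the windows around its two crossings $t_m<t'_m$. In each window, the measure $wG'(x_m)\,dt$ has bounded mass and a first absolute moment $O(\chi)$ about the crossing. Outside the windows its density is exponentially small in $1/\chi$.

After filtering by $R$, the current $I_{m+1}$ therefore differs by $O(\chi)$ from the rectangle of height $w$ on $[t_m,t_m']$. Apply the contraction argument of Appendix B\,1 about $x_*$. It shows that $x_{m+1}$ is within $O(\chi)$ of the response to this rectangle. The slopes are also within $O(\chi)$ near the new crossings, since the currents themselves are close there. The widths $\Omega_m=t'_m-t_m$ obey
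\[
\Omega_{m+1}=\phi(\Omega_m)+O(\chi),\qquad t_{m+1}=t_m+t_u+O(\chi).
\]
The same estimates hold for the first layer. By Eq.~(\ref{contr}) and induction, every $x_m$ is within $O(\chi)$ of a shift of $x_*$, in value everywhere and in slope near the crossings.

This gives (S2) and, by Gronwall's inequality, the propagator bound in (S1). Young's inequality applied to $\dot x_m=H_m\dot I_m$ gives $\int\dot x_m^2\,dt\le CE_m$. Splitting the integral for $E_{m+1}$ into the windows and their complement, we obtain $E_{m+1}\le C(\chi)+C\chi^2E_m$. The $E_m$ are thus bounded, which completes (S1).

It remains to prove (S3). Let $f_m=L_m\cdots L_{k+1}f$. Let $\|f_m\|_*$ be the supremum norm plus the Lipschitz constant on the two crossing windows of layer $m$. Because $G'(x_{m-1})$ is small in these windows, $\|f_{k+1}\|_*\le C\|f\|$ and $\|\dot x_m\|_*\le C$. In particular, the mass of $wG'(x_m)\,dt$ near $t_m'$ is $w/|\dot x_m(t_m')|+O(\chi)$. Define
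\[
\alpha_m=-\frac{f_m(t_m)}{\dot x_m(t_m)},\qquad
\gamma_m=-\frac{f_m(t'_m)}{\dot x_m(t'_m)}-\alpha_m,\qquad
\mathcal N_m=\|f_m+\alpha_m\dot x_m\|_* .
\]
The function $f_m+\alpha_m\dot x_m$ vanishes at $t_m$ and equals $\gamma_m|\dot x_m(t_m')|$ at $t'_m$. Its image under $L_{m+1}$ is $f_{m+1}+\alpha_m\dot x_{m+1}$.

By the moment bound above, this image has $*$-norm at most $C|\gamma_m|+C\chi\mathcal N_m$. Its value at $t_{m+1}$ is $O(\chi\mathcal N_m)$, since this time precedes the window around $t'_m$. Its value at $t'_{m+1}$ is $w\,h(t_*,\Omega_*)\gamma_m+O(\chi\mathcal N_m)$. With Eq.~(\ref{slope}), we obtain
\begin{align}
\alpha_{m+1}&=\alpha_m+O(\chi\mathcal N_m),\qquad\gamma_{m+1}=\phi'_*\gamma_m+O(\chi\mathcal N_m),\nonumber\\
\mathcal N_{m+1}&\le C|\gamma_m|+C\chi\mathcal N_m .
\end{align}
The quantity $|\gamma_m|+\sqrt\chi\,\mathcal N_m$ therefore contracts by a factor $\phi'_*+O(\sqrt\chi)$, which is less than one for small $\chi$. Hence $\mathcal N_m$ decays geometrically and $\alpha_m$ converges geometrically to a number $\alpha$. This is (S3), with a constant $C_0$ that may depend on $\chi$.

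\end{document}
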